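\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algspec}[theorem]{Algorithm}
\renewcommand{\epsilon}{\varepsilon}

\title{Short Proofs for Connectivity Preserving Compaction\\ and 2 Disjoint Rooted Paths in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawarabayashi, Li and Reed proved that a 3-connected graph can be shrunk by a constant fraction in linear time, and kept 3-connected, by one of four operations: deleting edges, deleting a stable set, contracting a matching, or contracting triangles. They applied this to solve the two disjoint paths problem in linear time. We give short proofs of both results.

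For the first, we show by counting that a large contractible matching exists when the other operations fail, and we find one by greedy colouring. For the second, we use compaction only to compute two numberings of the vertices. These allow a single graph search to perform all the reductions on 3-cuts, after which one planarity test decides the problem.
\end{abstract}

\section{The Introduction}

In this paper we simplify the compaction theorem of Kawarabayashi, Li and Reed \cite{KLR} and its application to disjoint paths.

An \emph{iterative compaction} algorithm replaces its input by a graph which is smaller by a constant fraction, solves the smaller problem recursively, and lifts the solution. If shrinking and lifting take linear time, then so does the whole algorithm. The best known example is Bodlaender's algorithm for tree width \cite{Bod}, which contracts a large matching when there is one and otherwise deletes a large stable set.

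\subsection{Connectivity properties}

Lifting is often easier when all the graphs involved are 3-connected. The obstacle is the matching. An edge cannot be contracted if its ends lie in a 3-cut, and two edges which can be contracted separately may together form a 4-cut.

Our graphs are simple, and are simplified after contractions. Cuts are vertex cuts. Two vertices are \emph{joined by $c$ paths} if there are $c$ internally disjoint paths between them. A triangle is \emph{cubic} if its vertices all have degree three. We write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$, and $N[U]=U\cup N(U)$. All algorithms are deterministic.

\subsection{The result}

\begin{theorem}[\cite{KLR}]\label{thm:main}
For every $c$ there are $\Delta$, $n_0$ and $\delta>0$ for which the following algorithm exists.
\end{theorem}

\begin{algspec}\textsc{Compactor}\\
\emph{Input:} A graph $H$ with $n\ge n_0$ vertices and $m$ edges, and a set $C$ of at most five vertices.\\
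\emph{Output:} One of the following sets, avoiding $C$ and having at least $\delta(n+m)$ members:
\begin{enumerate}
\item[(i)] a set $F$ of edges, the ends of each being joined by $c$ paths of $H-F$;
\item[(ii)] a stable set $S$ of vertices of degree at most $\Delta$, any two neighbours of each being joined by $c$ paths of $H-S$;
\item[(iii)] an induced matching whose vertices have degree at most $\Delta$;
\item[(iv)] a set of disjoint cubic triangles.
\end{enumerate}
If $H$ is 3-connected, then so is the graph obtained by deleting the set in (i) or (ii), or by contracting each of its members to a vertex in (iii) or (iv).\\
\emph{Running time:} $O(n+m)$.
\end{algspec}

The proof in \cite{KLR} contracts a matching and repairs it. The repair examines the leaves and long paths of specially built 2-cut trees, and finds in each an edge or triangle which is safe for local reasons. We avoid this analysis by separating existence from computation. A \emph{maximal} contractible induced matching is large, by a count of the edges which lie in 3-cuts (Lemma~\ref{lem:cover}). Knowing only that it exists, we obtain a matching of comparable size by trying a bounded number of colour classes (Lemma~\ref{lem:extract}).

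\subsection{2-DRP}

\paragraph{The problem.} In 2 Disjoint Rooted Paths (2-DRP) we are given a graph $G$ and four terminals $s_1,s_2,t_1,t_2$, and we seek disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$. As in \cite{KLR}, form $G'$ by adding the cycle $s_1s_2t_1t_2$ and a new vertex $v^*$ adjacent to the terminals, and put $C=\{v^*,s_1,s_2,t_1,t_2\}$. A \emph{linkage} is a pair of such paths avoiding $v^*$. No linkage uses an added edge, so $G$ and $G'$ have the same linkages.

\paragraph{Reductions.} The \emph{torso} of a graph $J$ on a vertex set $W$ is obtained from $J[W]$ by making the neighbourhood of each component of $J-W$ a clique. The \emph{root graph} $T$ is the triconnected component of $G'$ containing the wheel on $C$. It is a 3-connected torso of $G'$ in which each omitted component has at most two neighbours, and it can be found in linear time \cite{HT}. A \emph{reduction} of $T$ is a torso of $T$ on a set containing $C$ in which each omitted component has three neighbours. Every cut of a reduction is a cut of $T$, so reductions are 3-connected.

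\begin{observation}\label{obs:lift}
A reduction of $T$ has a linkage if and only if $G$ has one. A linkage in a reduction can be turned into a linkage in $G$ in linear time.
\end{observation}

\begin{proof}
Consider either of the two passages to a torso. A subpath through an omitted component can be replaced by an edge. Conversely, shorten the paths of a linkage in the torso so that they are induced. Together they now use at most one edge of any clique with at most three vertices. So the new edges which they use can be routed through distinct omitted components.
\end{proof}

A linkage and the wheel on $C$ form a subdivision of $K_5$. Thus a planar reduction certifies that there is no linkage.

\begin{theorem}[\cite{KLR}]\label{thm:drp}
There is a linear time algorithm which, given an instance of 2-DRP, returns either the two paths or a reduction of the root graph together with a planar embedding of it.
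\end{theorem}

\paragraph{Our algorithm.} In \cite{KLR} the object lifted through the compactions is a special planar reduction. This calls for dynamic programming on graphs of bounded tree width and for the algorithm of Eppstein and Reed \cite{ER} for 3-cuts in planar graphs. We need neither. We lift only a pair of vertex numberings, which we call a frame. Given four vertices on or behind an unknown 3-cut, the frame names one which is strictly behind it (Lemma~\ref{lem:four}). This is enough to reduce $T$ completely in one search.

\paragraph{Paper structure.} Sections~\ref{sec:pres}--\ref{sec:compdet} prove Theorem~\ref{thm:main}. Section~\ref{sec:red} solves 2-DRP given a frame. Sections~\ref{sec:unc} and~\ref{sec:uncdet} compute a frame using \textsc{Compactor}.

\subsection{Previous Work}

Seymour \cite{Sey}, Shiloach \cite{Shi} and Thomassen \cite{Tho} characterized the instances of 2-DRP with no solution and showed that the problem is polynomial. We follow the classical plan of reducing as far as possible and then testing planarity. Tholey \cite{Tholey} brought the running time within an inverse Ackermann factor of linear. Humeau and Pous \cite{HP} recently gave a simple $O(nm)$ algorithm. Korhonen \cite{Kor} decomposes graphs along cuts of any fixed size in linear time, by a far longer argument which we do not use.

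Several of our ingredients are borrowed. The division of \textsc{Compactor} into cases, and Lemmas~\ref{lem:del} and~\ref{lem:tri}, come from \cite{KLR}. Sparsifying auxiliary graphs on a small vertex cover, as in Section~\ref{sec:small}, is done in both \cite{KLR} and \cite{Kor}. Lemma~\ref{lem:cross} is a standard crossing argument, and the two facts we draw from it go back to Halin \cite{Hal} and to Ando, Enomoto and Saito \cite{AES}. Lemma~\ref{lem:cover} is close to work of Ota and Saito and of Hemminger and Yu on sets covering all contractible edges; see \cite{Chan} for references.

A frame is essentially a non-separating ear decomposition \cite{Mon,CM} with a compatible $st$-numbering. Schmidt \cite{Sch} computes these in linear time by a different method, and Lemma~\ref{lem:tidy} is a version of his normalization of ears. Our search manages its stack as in path-based algorithms for strong components \cite{Gab}. Lemma~\ref{lem:paths} is the tripod argument of Robertson and Seymour \cite{RS}, a form of which also appears in \cite{KLR}.

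\paragraph{Results used without proof.} We rely on the following classical facts.
\begin{enumerate}
\item[(A)] \cite{NI,FIN} Given $c$ and a graph $J$, we can find in linear time a spanning subgraph with at most $c|V(J)|$ edges in which the ends of each omitted edge are joined by $c$ paths.
\item[(B)] \cite{HT} Triconnected components can be computed in linear time. In particular, given a 2-connected graph $J$, we can list in linear time the vertices which lie in 2-cuts. We can also find a family $\mathcal Q$ of vertex sets, of total size at most $\kappa|E(J)|$ for an absolute constant $\kappa$, such that two non-adjacent vertices form a cut precisely if some member contains both. (Take the cycle components and the pairs of ends of virtual edges.)
\item[(C)] \cite{BM} In linear time we can find a planar embedding of a graph, or a subdivision of $K_5$ or $K_{3,3}$ in it.
\item[(D)] \cite{Per} A \emph{fan} from $v$ to a set $W\not\ni v$ is a set of paths from $v$, otherwise disjoint, each meeting $W$ just in its last vertex. In a 3-connected graph with $|W|\ge3$, augmenting paths turn any smaller fan, in linear time, into a fan of three paths whose ends include the old ends.
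\item[(E)] \cite{Mon,CM} If $rt$ and $ru$ are distinct edges of a 3-connected graph, then it has an open ear decomposition, starting with a cycle through $rt$, in which every vertex $v\neq u$ has a neighbour that first appears in a later ear than $v$ does.
\end{enumerate}
Theorem~\ref{thm:main} needs only (A) and (B). We apply (E) only to graphs of bounded size.

\section{Preserving 3-Connectivity}\label{sec:pres}

Throughout this section $H$ is 3-connected.

\begin{lemma}\label{lem:del}
If $c\ge3$, then deleting a non-empty set as in output (i) or (ii) leaves a 3-connected graph $J$.
\end{lemma}

\begin{proof}
Some two vertices of $J$ are joined by three paths, so $J$ has at least four vertices. Let $Y$ be a set of at most two of them. In $J$, the set $Y$ separates neither the ends of a deleted edge nor two neighbours of a deleted vertex. Since $H-Y$ is connected, so is $J-Y$.
\end{proof}

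\begin{lemma}\label{lem:tri}
If $H$ has at least $18$ vertices, then its cubic triangles are disjoint, and contracting any set of them leaves a 3-connected graph.
\end{lemma}

\begin{proof}
Let $Q$ be a cubic triangle in a 3-connected graph $J$ with at least six vertices. The three edges leaving $Q$ have distinct outer ends, as otherwise $N(Q)$ is a cut of size at most two. Hence $Q$ meets no other cubic triangle, and contracting it to a vertex $q$ changes no other degree. A cut of $J/Q$ of size at most two must contain $q$. As $q$ has degree three, some component $A$ left by this cut contains at most one neighbour of $q$. Then $N_J(A)$ is a cut of $J$ of size at most two, which is impossible. So we can contract the triangles one at a time; at least six vertices always remain.
\end{proof}

An edge is \emph{blocked} if some 3-cut contains both its ends. Two disjoint edges \emph{clash} if their four ends form a cut. A matching $M$ is \emph{contractible} if $H/M$ is 3-connected. We write $v_e$ for the vertex obtained by contracting $e$.

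\begin{lemma}\label{lem:pair}
Suppose $H$ has at least eight vertices and $M$ is an induced matching. Then $H/M$ is 2-connected, and $v_e$ lies in a 2-cut of $H/M$ precisely if $e$ is blocked or clashes with another edge of $M$. Moreover, $M$ is contractible precisely if none of its edges is blocked and no two clash.
\end{lemma}

\begin{proof}
A set is a cut of $H/M$ precisely if its preimage is a cut of $H$. So $H/M$ is 2-connected, and each of its 2-cuts contains some $v_e$ and comes from a 3-cut containing $e$ or from a clash. Conversely, a clash gives a 2-cut, as does a 3-cut $e\cup\{x\}$ with $x$ unmatched. Finally, suppose that $e\cup\{x\}$ is a 3-cut and $xy\in M$. Since $M$ is induced, $y$ has a neighbour outside $e\cup\{x\}$. So adding $y$ to this cut leaves a cut, and $e$ clashes with $xy$.
\end{proof}

In particular, every subset of a contractible induced matching is contractible.

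\section{The Compaction Algorithm}\label{sec:comp}

We derive Theorem~\ref{thm:main} from three lemmas, which are proved in the next section.

\begin{lemma}\label{lem:small}
Fix $c$ and $d$. Let $X$ be a vertex cover of a graph $H$, and let $S_1$ be a set of vertices outside $X$ of degree at most $d$. In linear time we can find $S\subseteq S_1$ with $|S|\ge|S_1|-c^2d^2|X|$ such that any two neighbours of a vertex of $S$ are joined by $c$ paths of $H-S$.
\end{lemma}

\begin{lemma}\label{lem:cover}
Let $J$ be 3-connected, and let $B\subseteq V(J)$ meet every unblocked edge and every cubic triangle. Then $J$ has a vertex cover of size at most $289|B|$.
\end{lemma}

\begin{lemma}\label{lem:extract}
For every $\gamma>0$ there are $\gamma'>0$ and a linear time algorithm which, given an induced matching $M$ in a 3-connected graph $H$ with $m$ edges and at least eight vertices, returns a contractible subset of $M$. If $M$ has a contractible subset of size at least $\gamma m$, then the output has size at least $\gamma'm$.
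\end{lemma}

We may assume $c\ge3$. Set
\[
a=2c+10,\qquad d=8a,\qquad \epsilon=\frac1{9600c^2d^2},\qquad \Delta=\frac{2a}{\epsilon},\qquad n_0=\frac5\epsilon .
\]

\paragraph{The dense case.} Suppose $m\ge an$. Apply (A), and let $F$ consist of the omitted edges which avoid $C$. Then $|F|\ge m-(c+5)n\ge m/2\ge(n+m)/4$. By Lemma~\ref{lem:del}, we can return $F$ as output (i).

From now on $m<an$, so it suffices to find an output whose size is a positive constant times $n$. Let $B_0$ consist of $C$ and the vertices of degree exceeding $\Delta$. Then $|B_0|\le2\epsilon n$. Find a maximal matching $M_0$ of $H-B_0$.

\paragraph{The small matching case.} Suppose $|M_0|\le1199\epsilon n$. The vertex cover $X=B_0\cup V(M_0)$ has size at most $2400\epsilon n=n/(4c^2d^2)$. At most $n/4$ vertices have degree exceeding $d$, so at least $n/2$ vertices outside $X$ have degree at most $d$. Lemmas~\ref{lem:small} and~\ref{lem:del} give output (ii), with $|S|\ge n/4$.

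\paragraph{The large matching case.} Suppose $|M_0|>1199\epsilon n$. Greedily partition the edges of $H-B_0$ into at most $2\Delta^2$ induced matchings. If $H$ is not 3-connected, return the largest of them. If $H$ is 3-connected and at least $\epsilon n$ cubic triangles avoid $C$, return these, as Lemma~\ref{lem:tri} permits. In the remaining case we have the following.

\begin{claim}
$H$ has a contractible induced matching $M^*$ avoiding $B_0$ with $|M^*|\ge\epsilon n/(2\Delta)$.
\end{claim}

\begin{proof}
Let $M^*$ be maximal among the contractible induced matchings avoiding $B_0$, and put $J=H/M^*$. Let $B$ consist of $B_0$, the contracted vertices, their neighbours, and the image of one vertex from each cubic triangle of $H$ avoiding $C$. Then $|B|\le3\epsilon n+2\Delta|M^*|$.

An edge of $J-B$ which is unblocked in $J$ could be added to $M^*$. A cubic triangle of $J$ avoiding $B$ would be a cubic triangle of $H$ avoiding $C$, and $B$ meets all of those. So Lemma~\ref{lem:cover} applies. The edges of $M_0$ which avoid $V(M^*)$ form a matching of $J$, and therefore
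\[
|M_0|-2|M^*|\le289\,(3\epsilon n+2\Delta|M^*|).
\]
If $|M^*|<\epsilon n/(2\Delta)$, this gives $|M_0|<1157\epsilon n$, a contradiction.
\end{proof}

We do not compute $M^*$. One class of our partition contains at least $\gamma m$ of its edges, where $\gamma=\epsilon/(4a\Delta^3)$, and these form a contractible set. So we apply Lemma~\ref{lem:extract} to every class and return the largest result as output (iii). Every step takes linear time, and Theorem~\ref{thm:main} follows.

\section{The Compaction Details}\label{sec:compdet}

\subsection{Deleting vertices outside a small cover}\label{sec:small}

\begin{lemma}\label{lem:sparse}
Let $X$ and $S$ be disjoint vertex sets of a graph $H$, and suppose each vertex of $S$ has been assigned a pair of its neighbours in $X$. In linear time we can find $R\subseteq S$ with $|R|\le c^2|X|$ such that the pair assigned to any vertex of $S-R$ is joined by $c$ paths of $H[X\cup R]$.
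\end{lemma}

\begin{proof}
Using bucket sort, build the simple graph on $X$ whose edges are the assigned pairs, and apply (A). For each of the at most $c|X|$ retained pairs, put into $R$ exactly $c$ vertices with this pair, or all of them if there are fewer. Let $v\in S-R$. If its pair was retained, then $R$ provides $c$ paths of length two. Otherwise (A) provides $c$ paths made of retained pairs, and we route each of their edges through a vertex of $R$ with that pair. Different pairs use different vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
For each $1\le i<j\le d$, apply Lemma~\ref{lem:sparse} to the vertices of $S_1$ of degree at least $j$, assigning to each its $i$th and $j$th neighbours. Obtain $S$ from $S_1$ by removing all the resulting sets $R$.
\end{proof}

Taking $c=4$ in Lemma~\ref{lem:sparse} also gives:

\begin{corollary}\label{cor:16}
For any vertex set $X$ of a graph, at most $16|X|$ vertices outside $X$ have two neighbours in $X$ which are separated by a 3-cut.
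\end{corollary}

\subsection{Covering the blocked edges}

\begin{lemma}\label{lem:cross}
Let $xy$ be a blocked edge of a 3-connected graph $J$. Suppose $V(J)$ is partitioned into $D\ni x$, $D'\ni y$ and $Y$, where $|Y|\le2$ and $xy$ is the only edge between $D$ and $D'$. Then $D=\{x\}$ or $D'=\{y\}$.
\end{lemma}

\begin{proof}
Let $\{x,y,z\}$ be a cut. Each component $A$ which it leaves contains the interior of a path from $x$ to $y$ other than the edge $xy$, and so meets $Y$. Hence there are two components, each contains one vertex of $Y$, and $z\notin Y$. By symmetry assume $z\in D'$. For each component $A$ we have $N(A\cap D)\subseteq\{x\}\cup(A\cap Y)$, so $A\cap D$ is empty by 3-connectivity. Thus $D=\{x\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Delete edges of $J-B$ one at a time, for as long as this can be done keeping the graph 3-connected. Call the result $J_0$. Every cut of $J$ is a cut of $J_0$, so every edge of $J_0-B$ is blocked in $J_0$. Deleting such an edge creates a cut of size at most two. By Lemma~\ref{lem:cross}, one of its ends has degree three in $J_0$. So if $B'$ is the set of vertices outside $B$ which, in $J_0$, have degree three and a neighbour outside $B$, then $B\cup B'$ is a vertex cover of $J_0$.

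Let $u\in B'$ have neighbours $x,y,w$ in $J_0$, with $x\notin B$. Take a 3-cut $Z=\{u,x,z\}$ of $J$. Each component of $J_0-Z$ contains $y$ or $w$. So there are two, $A\ni y$ and $A'\ni w$, and they are also the components of $J-Z$.

Suppose $y\notin B$. Apply Lemma~\ref{lem:cross} in $J_0$ to the edge $yu$ and the partition $A$, $A'\cup\{u\}$, $\{x,z\}$. We get $A=\{y\}$, so the neighbours of $y$ in both $J$ and $J_0$ are exactly $u,x,z$. Exchanging $x$ and $y$ shows that $x$ has degree three in $J$. Now $y\in B'$, and exchanging $u$ and $y$ shows the same for $u$. So $uxy$ is a cubic triangle of $J$ avoiding $B$, a contradiction.

Thus $y\in B$, and likewise $w\in B$. Since $Z$ separates them, Corollary~\ref{cor:16} gives $|B'|\le16|B|$.

Finally, let $v$ be an end of an edge of $J$ not covered by $B\cup B'$. This edge is blocked, so $v$ lies in a 3-cut of $J_0$. In $J_0$ it has two neighbours separated by this cut, and both lie in $B\cup B'$. By Corollary~\ref{cor:16} there are at most $16\cdot17|B|$ such vertices. Adding them to $B\cup B'$ gives a vertex cover of $J$ of size at most $17^2|B|$.
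\end{proof}

\subsection{Finding a large contractible matching}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Find the family $\mathcal Q$ of (B) for $H/M$. Since $M$ is induced, two of its edges $e,e'$ clash precisely if a member of $\mathcal Q$ contains $v_e$ and $v_{e'}$. Let $k=\lceil4\kappa/\gamma\rceil$. Discard $e$ if $v_e$ lies in more than $k$ members, or in a member of size exceeding $k$. Each remaining edge clashes with fewer than $k^2$ others. So we can greedily partition the remaining edges into at most $k^2$ classes, none containing a clash.

For each class $I$, use (B) on $H/I$ to remove from $I$ those $e$ for which $v_e$ lies in a 2-cut. By Lemma~\ref{lem:pair} this removes exactly the blocked edges, and what is left is contractible. Return the largest set so obtained.

Suppose $M^*\subseteq M$ is contractible and $|M^*|\ge\gamma m$. At most $\gamma m/4$ vertices lie in more than $k$ members of $\mathcal Q$. At most $\gamma m/4$ members have size exceeding $k$, and each contains $v_e$ for at most one $e\in M^*$. So at least $\gamma m/2$ edges of $M^*$ are not discarded. None is blocked, and we can take $\gamma'=\gamma/(2k^2)$.
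\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Reductions and Certificates}\label{sec:red}

We turn to 2-DRP, so now $C=\{v^*,s_1,s_2,t_1,t_2\}$. In a reduction $F$ of $T$, every non-empty vertex set avoiding $C$ has at least three neighbours. We call it a \emph{piece} if it has exactly three. To \emph{eliminate} a piece $K$ is to delete it and make $N(K)$ a triangle.

\begin{observation}\label{obs:elim}
Eliminating a piece $K$ of a reduction $F$ gives a reduction $F'$. Every piece $U$ of $F'$ is $U^+\cap V(F')$ for a piece $U^+$ of $F$ with the same three neighbours.
\end{observation}

\begin{proof}
Each component of $F[K]$ has neighbourhood $N(K)$. So $F'$ is a torso of $F$, and hence of $T$. Each component of $T-V(F')$ either is a component of $T-V(F)$ or has neighbourhood $N(K)$. For the second statement, take $U^+=U\cup K$ if $U$ meets $N(K)$, and $U^+=U$ otherwise.
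\end{proof}

\subsection{Frames}

Let $f$ and $g$ be real functions on the vertices of a graph containing $C$, with $f$ injective. We picture $f$ as ordering the vertices from left to right, and call $g(v)$ the \emph{level} of $v$.

\begin{definition}
A \emph{support} of $v$ is a neighbour $w$ with $g(w)\le g(v)$. The pair $(f,g)$ is a \emph{weak frame} if every vertex outside $C$ has a support to its left and a support to its right. It is a \emph{frame} if every vertex outside $C$ also has a neighbour at a strictly higher level.
\end{definition}

Fix a frame of $T$. Given four vertices, discard the one for which $(g,f)$ is lexicographically largest. Of the other three, the one in the middle under $f$ is the \emph{pivot} of the four.

\begin{lemma}\label{lem:four}
Let $U$ be a piece of a graph obtained from $T$ by eliminations. The pivot of any four vertices of $N[U]$ lies in $U$.
\end{lemma}

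\begin{proof}
By Observation~\ref{obs:elim} we may assume that the graph is $T$. Let $z$ be the lexicographically largest vertex of $N[U]$. Every vertex of $U$ has a higher neighbour, so $z$ is strictly higher than all of $U$. Hence all supports of vertices of $U$ lie in $N[U]-z$. It follows that the leftmost vertex $x$ and the rightmost vertex $y$ of $N[U]-z$ are not in $U$. Thus $N(U)=\{x,y,z\}$. If $z$ is among the four vertices, it is discarded. Neither $x$ nor $y$ is the middle one of three vertices of $N[U]-z$.
\end{proof}

\subsection{Eliminating all the pieces}

\begin{algspec}\textsc{Reducer}\\
\emph{Input:} A root graph $T$ and a frame of it.\\
\emph{Output:} A reduction of $T$ with no piece.\\
\emph{Running time:} $O(|V(T)|+|E(T)|)$.
\end{algspec}

\paragraph{Description.} We maintain a reduction $F$, initially $T$, and a set of \emph{safe} vertices, initially $C$. We also keep a stack $K_1,\ldots,K_h$ of disjoint non-empty sets of unsafe vertices of $F$, and a list $\Lambda_i$ of vertices for each $K_i$. To \emph{push} $w$ is to put $\{w\}$ on top of the stack, with a copy of the current adjacency list of $w$.

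If the stack is empty, we push any unsafe vertex of $F$, and stop if there is none. Otherwise we read $\Lambda_h$ from the front, removing deleted vertices, vertices of $K_h$ and repetitions, until four distinct vertices have been kept or the list ends.
\begin{enumerate}
\item If fewer than four are kept, eliminate $K_h$, append $\Lambda_h$ to $\Lambda_{h-1}$ if $h>1$, and pop $K_h$.
\end{enumerate}
Otherwise let $w$ be the pivot of the four.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $w$ is safe, declare all vertices on the stack safe and empty the stack.
\item If $w\in K_i$, where necessarily $i<h$, merge $K_i,\ldots,K_h$ and concatenate their lists.
\item Otherwise push $w$.
\end{enumerate}
We repeat this until we stop.

\paragraph{Correctness.} We check that the following hold throughout.
\begin{enumerate}
\item[(a)] No piece contains a safe vertex.
\item[(b)] If a piece $U$ meets $K_i$, then $U\supseteq K_i\cup\dots\cup K_h$, and every undeleted entry of $\Lambda_i$ lies in $N[U]$.
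\item[(c)] For every $i$, $N(K_i\cup\dots\cup K_h)\subseteq\Lambda_i\cup\dots\cup\Lambda_h$.
\end{enumerate}
Pushing onto an empty stack and cleaning $\Lambda_h$ preserve all three.

In Step 1, (c) shows that $K_h$ is a piece and that $\Lambda_h$ lists its three neighbours. By Observation~\ref{obs:elim} every piece of the new graph extends to a piece of the old one with the same neighbours. So (a) and (b) persist; for the appended entries, note that an old piece meeting $K_{h-1}$ contains $K_h$. Every new edge has both ends in $\Lambda_h$, so (c) persists.

In the other steps, (b) and Lemma~\ref{lem:four} show that \emph{every piece meeting the stack contains $w$}. In Step 2 it follows from (a) that there is no such piece. In Step 3 every such piece meets $K_i$, and so contains the merged set. In Step 4 every such piece contains the new top set, and the new list is $N(w)$. So (a)--(c) persist in each case.

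When we stop, all vertices of $F$ are safe, so $F$ has no piece.

\paragraph{Running time.} A vertex leaves the stack only by being deleted or declared safe, so it is pushed at most once. Every step pushes a vertex or decreases $h$, so there are $O(|V(T)|)$ steps. An elimination marks the vertices of $K_h$ as deleted and adds six entries to adjacency lists; we remove obsolete and repeated entries of these lists at the end. Reading $\Lambda_h$ costs a constant plus the number of entries removed, which is linear in total. Number the vertices as they are pushed, and store the least number in each $K_i$. A vertex on the stack is in $K_h$ precisely if its number is at least the one stored for $K_h$. In Step 3 we merge the top two sets until the top set contains $w$, at constant cost per merge. So the total time is linear.

\subsection{Finding the paths}

The \emph{centres} of a subdivision are its branch vertices, and its \emph{segments} are the paths which replace edges.

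\begin{lemma}\label{lem:root}
Given a vertex $v$ of a 3-connected non-planar graph, we can find in linear time a subdivision of $K_5$ or $K_{3,3}$ with $v$ as a centre.
\end{lemma}

\begin{proof}
Find a subdivision $K$ by (C), and suppose $v$ is not a centre. We first find a minor in which $v$ is uncontracted and is adjacent to three vertices $x,y,z$ of a $K_5$ or $K_{3,3}$, from which the edge $xy$ may have been removed.

If $v\notin V(K)$, take a fan of three paths from $v$ to $V(K)$. If its ends all lie on one segment, reroute that segment through $v$ and go to the next paragraph. Otherwise, offer each end itself if it is a centre, and the two centres of its segment if it is not. Hall's condition holds, so the ends can be given distinct centres. If two ends are interior to one segment, give them its centres in order. Contracting the subpath from each end to its centre gives the minor.

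If $v$ is interior to a segment with centres $x$ and $y$, delete the interior of this segment from $K$. Its two halves form a fan to the rest of $K$. By (D) there is a fan of three paths to the rest of $K$, two of which end at $x$ and $y$. The third end is a centre $z\notin\{x,y\}$, or can be contracted to one along its segment. Again we have the minor.

In $K_5$, the two vertices other than $x,y,z$ are adjacent to all three. In $K_{3,3}$ there are also two such vertices if $x,y,z$ are on one side. Otherwise we may name them so that $x$ and $z$ are on one side and $y$ is on the other. We then obtain two such vertices by contracting $y$ with the third vertex on the side of $x$. In every case we have a $K_{3,3}$ minor with $\{v\}$ as a branch set. As $K_{3,3}$ is cubic, this yields the subdivision.
\end{proof}

\begin{lemma}\label{lem:paths}
Given a non-planar reduction $F$ with no piece, we can find a linkage in $F$ in linear time.
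\end{lemma}

\begin{proof}
The neighbours of $v^*$ in $F$ are exactly the terminals. Apply Lemma~\ref{lem:root} to $v^*$. If we get a subdivision of $K_5$, then its four segments at $v^*$ lead from the terminals to the other four centres, and two further segments complete a linkage.

So suppose we get a subdivision of $K_{3,3}$, with $y_1,y_2,y_3$ the centres on the side opposite $v^*$. Let $A$ and $B$ each consist of one of the two remaining centres and the interiors of its segments. Let the \emph{leg} $Q_i$ follow the segment from $y_i$ towards $v^*$ as far as the first terminal. One terminal, say $t_2$, is on no leg. We maintain the following: $A$, $B$ and the legs are disjoint and avoid $v^*$, and each of $A$ and $B$ is connected and has an edge to every $y_i$.

While $t_2\notin A\cup B$, the set $A\cup B$ avoids $C$. It is not a piece, so it has a neighbour $w\notin\{y_1,y_2,y_3\}$. It contains no terminal, so $w\ne v^*$. Say $w$ has a neighbour in $A$. If $w$ is on no leg, add it to $A$. If $w$ is on $Q_i$, move the part of $Q_i$ before $w$ into $B$, and let $w$ be the new $y_i$.

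Eventually $t_2$ lies in one of the two sets, say $A$. Then $A$ and the leg ending at $s_2$ contain a path from $t_2$ to $s_2$, while $B$ and the other legs contain a path from $s_1$ to $t_1$. The set $A\cup B\cup\{y_1,y_2,y_3\}$ only grows, so each edge at $A\cup B$ need be examined only once from each end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drp}]
Compute $T$, find a frame of it by Algorithm~\ref{alg:framer} below, and run \textsc{Reducer}. If the result is planar, return it with an embedding. Otherwise apply Lemma~\ref{lem:paths} and Observation~\ref{obs:lift}.
\end{proof}

\section{The Uncompaction Procedure}\label{sec:unc}

\begin{algspec}\label{alg:framer}\textsc{Framer}\\
\emph{Input:} A 3-connected graph $H$ containing the wheel on $C$.\\
\emph{Output:} A frame of $H$.\\
\emph{Running time:} $O(|V(H)|+|E(H)|)$.
\end{algspec}

A \emph{peak} of a weak frame is a vertex outside $C$ with no higher neighbour. Uncompacting may create peaks, and we remove them using the following lemma, proved in the next section.

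\begin{lemma}\label{lem:peaks}
Fix $\Delta$. Suppose we are given a weak frame of $H$ whose peaks form a stable set, and that each peak has degree between $3$ and $\Delta$ and a neighbour at its own level. Then we can find a frame of $H$ in linear time.
\end{lemma}

We keep the left to right order as a linked list while changing it. After each round of changes we renumber $f$ and $g$ by consecutive integers, using bucket sort for $g$.

\paragraph{Small graphs.} Take the constants of Theorem~\ref{thm:main} for $c=3$. If $H$ has fewer than $n_0$ vertices, find by brute force a decomposition as in (E), with $r=s_1$, $t=s_2$ and $u=v^*$. Let $g(v)$ be the index of the first ear containing $v$. To define $f$, order the first cycle along its path from $r$ to $t$ which avoids the edge $rt$. Insert the interior of each later ear, in order, directly after its left end. This is a frame.

Otherwise we apply \textsc{Compactor}. The smaller graph is 3-connected and still contains the wheel, so we can recursively find a frame $(f,g)$ of it. We lift this to $H$ in linear time as follows. The sizes decrease geometrically, so the total time is linear.

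\subsection{Adding Back Edges or Vertices}

Adding edges leaves a frame a frame. To add back the stable set $S$, put each $s\in S$ directly after its leftmost neighbour, at the level of its highest neighbour. This gives a weak frame whose set of peaks is $S$, and we apply Lemma~\ref{lem:peaks}.

\subsection{Uncontracting Triangles}

A contracted triangle $v$ has exactly three edges. One goes to a left support, one to a higher neighbour, and one to a right support. Let $x,z,y$ be their respective ends in the triangle. Put $x,z,y$ in this order in the place of $v$, with $g(x)=g(y)=g(v)$ and $g(z)=g(v)+\frac12$.

The outer edge at $z$ leads to a level of at least $g(v)+1$. So when this is done for all the triangles, the ends of every old edge compare as before in both $f$ and $g$. Within the triangle, $x$ and $y$ support each other and $z$, and $z$ is higher than both. Thus we have a frame.

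\subsection{Uncontracting A Matching}

Let $v$ be the contraction of an edge $xy$ of the matching, and let $l$ and $r$ be a left and a right support of $v$. Since the matching is induced, no neighbour of $v$ is a contracted vertex. We put $x$ and $y$ next to each other in the place of $v$. Up to exchanging their names, there are two cases.

If $x$ is adjacent to $l$ and $y$ to $r$, put $x$ to the left of $y$, both at level $g(v)$.

Otherwise $x$ is adjacent to both $l$ and $r$. Let $b$ be a lowest neighbour of $y$ other than $x$. Set $g(x)=g(v)$ and $g(y)=\max\{g(v),g(b)\}$, and put $y$ on the side of $x$ which faces $b$. Then $x$ is supported by $l$ and $r$, and $y$ by $x$ and $b$.

A vertex $w$ which had $v$ as a support is now supported on the same side by $x$ or $y$. Indeed $g(w)\ge g(v)$, and if $w$ is adjacent to $y$ in the second case then also $g(w)\ge g(b)$. A vertex which had $v$ as a higher neighbour still has a higher neighbour. So we have a weak frame, and all its peaks are ends of matching edges.

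If $g(x)=g(y)$, then one of $x,y$ inherits a higher neighbour from $v$, and each has a neighbour at its own level. If $g(x)<g(y)$, then $x$ is not a peak, and $y$ has the neighbour $b$ at its own level. As the matching is induced, the peaks form a stable set, and Lemma~\ref{lem:peaks} applies.

\section{Uncompaction: The Details}\label{sec:uncdet}

It remains to prove Lemma~\ref{lem:peaks}. We split levels so that each peak has a unique highest neighbour, and then put the peak below that neighbour.

We say that $g^*$ \emph{refines} $g$ if $g(u)<g(v)$ implies $g^*(u)<g^*(v)$. A weak frame is \emph{tidy} if, whenever $u$ and $v$ are consecutive from left to right among the vertices of one level, $v$ is the only right support of $u$ and $u$ is the only left support of $v$.

\begin{lemma}\label{lem:tidy}
Given a weak frame $(f,g)$, we can find in linear time an integer valued refinement $g^*$ of $g$ such that $(f,g^*)$ is a tidy weak frame.
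\end{lemma}

\begin{proof}
We treat the old levels from the bottom up, \emph{placing} their vertices in successively higher new levels. Within an old level, first place each vertex of $C$ in a level of its own. Then, while the old level has an unplaced vertex, do the following.

Let $w_1$ be its leftmost unplaced vertex. The left supports of $w_1$ have been placed. As long as $w_i$ has no placed neighbour to its right, let $w_{i+1}$ be its rightmost support under $g$. This lies to the right of $w_i$, so it is unplaced and belongs to the same old level. We stop at a vertex $w_k$ with a placed neighbour to its right. The path $w_1\ldots w_k$ is induced, because we always took the rightmost support. Cut it just before each $w_i$, $i>1$, which has a placed neighbour to its left. Place the resulting subpaths as new levels, starting with the rightmost.

The first vertex of each subpath has a previously placed left neighbour, and the last has a previously placed right neighbour. No other vertex of the subpath has a previously placed neighbour on the respective side, and the subpath has no chord. So we obtain a tidy weak frame. Each adjacency list is read a bounded number of times.
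\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peaks}]
For a peak $y$, let $L_y$ and $R_y$ be its sets of neighbours to the left and to the right. Both are non-empty, and they contain no peak and no vertex higher than $y$. Form $H^*$ by deleting each peak $y$ and adding as \emph{virtual edges} of $y$ all pairs $uv$ with
\[
u\in L_y,\qquad v\in R_y,\qquad \max\{g(u),g(v)\}=g(y).
\]
There are at most $\Delta^2$ of these for each peak. A vertex supported by $y$ has level $g(y)$, so a virtual edge supports it on the same side. Thus $(f,g)$ is a weak frame of $H^*$. Let $g^*$ be given by Lemma~\ref{lem:tidy}.

We claim that $N(y)$ has a unique highest vertex under $g^*$, for every peak $y$. Otherwise let $u$ be the leftmost and $v$ the rightmost of its highest vertices. Both have old level $g(y)$, since some neighbour of $y$ does. Either $u\in L_y$ or $v\in R_y$, and by symmetry we assume the former. Every vertex of $R_y$ is then a right support of $u$ in $H^*$. By tidiness, $R_y$ consists of just the successor of $u$ in its new level. This is a highest vertex of $N(y)$ and is to the right of $L_y$, so it is $v$. Now every vertex of $L_y$ is a left support of $v$, so $L_y=\{u\}$. Hence $y$ has degree two, a contradiction.

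We now put back each peak $y$. Let $p$ be its highest neighbour under $g^*$. If $p$ is the only neighbour on its side of $y$, move $y$ to a position between two of its other neighbours. Otherwise leave $y$ where it was. In both cases $y$ has a neighbour other than $p$ on each side. Let $\lambda$ and $\rho$ be the lowest new levels of its neighbours on the left and on the right. Let $\beta$ be the lowest new level arising from the old level $g(y)$, and set
\[
g^*(y)=\max\{\lambda,\ \rho,\ \beta-\tfrac12\}.
\]
Then $y$ has a support on each side, and $p$ is higher than $y$. The third term keeps $y$ above all its neighbours from lower old levels. So every vertex which had a higher neighbour under $g$ still has one.

Finally, suppose a vertex $w$ is supported in $(f,g^*)$ along a virtual edge $ww'$ of $y$. We check that $y$ supports $w$ on the same side. If $y$ was not moved, it lies between $w$ and $w'$, so $\lambda,\rho\le g^*(w)$. Also $g(w)\ge g(w')$, so $g(w)=g(y)$ and $\beta\le g^*(w)$. Hence $g^*(y)\le g^*(w)$. If $y$ was moved, then $p$ is the strictly higher end of each of its virtual edges, so $w=p$. Here $y$ is lower than $p$ and on the same side of it as $w'$. So the virtual edges can be dropped, and we have a frame of $H$.
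\end{proof}

\end{document}
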